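\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Steady-State Uniqueness and Multiplicity in Aiyagari with Elastic Labor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With log utility and inelastic labor, the \citet{Aiyagari1994} economy has a unique steady state. I prove that this fails when agents choose their hours. For utility $\log c-v(h)$, uniqueness holds for all discount factors and productivity processes if and only if $\sup_h v'^2/(v'^2+v'')$ is at most the labor share times the depreciation rate. Every positive constant Frisch elasticity violates this condition and permits at least three steady states. I also characterize the technologies and discount factors under which uniqueness holds for all $v$. At standard annual parameters, a Frisch elasticity of at most $1/3$ guarantees uniqueness for every productivity process.
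\end{abstract}

\section{Introduction}\label{sec:intro}

Quantitative work with the model of \citet{Aiyagari1994} routinely lets agents choose how much to work. A leading specification is $\log c-v(h)$, the additively separable form consistent with balanced growth \citep{KPR1988}. Steady states of such economies are known to exist under suitable assumptions \citep{Marcet2007,Zhu2020}, and policy experiments usually treat the computed one as the only one. The theory behind that practice, however, assumes inelastic labor. In that case \citet{Light2020} proves uniqueness for constant relative risk aversion of at most one, which includes log utility. To my knowledge, whether his theorem survives a choice of hours has remained open.

In this paper, I show that it does not, and I find the exact boundary. Suppose an agent needs one more unit of funds. She raises a share $\theta=v'^2/(v'^2+v'')$ by working more and the rest by consuming less. Let $\bar\theta$ be the supremum of this share over hours. With capital share $\alpha$, depreciation rate $\delta$, and discount rate $\rho=1/\beta-1$, the steady state is unique for every productivity process whenever
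\begin{equation}\label{eq:U}
\bar\theta\le(1-\alpha)(\rho+\delta).
\end{equation}
Inelastic labor is the limiting case $\bar\theta=0$.

Condition \eqref{eq:U} is sharp in two directions. For a given $v$, uniqueness holds for all $\beta$ and all processes \emph{if and only if} $\bar\theta\le(1-\alpha)\delta$ (Theorem \ref{thm:v}). A constant Frisch elasticity, however small, has $\bar\theta=1$ and so always permits multiplicity. For a given $\beta$, uniqueness holds for all $v$ and all processes \emph{if and only if} $(1-\alpha)(\rho+\delta)\ge1$ (Theorem \ref{thm:beta}). Standard parameters fail this test, and they admit multiple steady states with positive net returns. A second sufficient condition does cover standard parameters, provided the Frisch elasticity is small relative to the discount rate (Theorem \ref{thm:unique}).

The source of multiplicity is not a backward-bending supply of capital. With log utility, saving in wage units rises with the interest rate. But firms demand a \emph{ratio} of capital to labor, and labor can rise faster. Consider a worker who faces a small chance of a long spell without earnings, interrupted by a distant job. A higher interest rate sharply lowers the present value of that job, so she works and saves more today. Usually the disaster does not come, and she spends the extra saving next period. Each extra unit of capital then arrives together with $\theta$ extra units of labor. If the economy's capital-labor ratio exceeds $1/\theta$, this response pulls the ratio down.

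The examples therefore also need a high capital-labor ratio. For that I use an observation of \citet{Walsh2026}: fear of a long run of near-zero income can push saving to the largest level that the budget constraint allows, a level that meets capital demand at the rental rate $\alpha\delta$. This is the origin of the threshold $(1-\alpha)\delta$. The uniqueness results compare iterates of the \citet{Coleman1990} operator, as do \citet{LiStachurski2014}, \citet{Acikgoz2018}, and \citet{Walsh2026}.

\citet{TodaWalsh2024} survey the wider literature on uniqueness. \citet{Achdou2022} prove a continuous-time counterpart of Light's theorem, also with inelastic labor. Existing multiplicity examples rely on high risk aversion or on a different utility class. \citet{Toda2017} uses CARA utility in a pure credit economy. \citet{Acikgoz2018} and \citet{WalshYoung2025} compute Aiyagari examples, and the latter find none with risk aversion below about $1.49$. \citet{Walsh2026} proves multiplicity with risk aversion $3$. All of these take labor as given. I am not aware of an earlier uniqueness theorem or multiplicity proof for the Aiyagari model with elastic labor.

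Section \ref{sec:model} sets up the economy, and Section \ref{sec:UB} bounds the response of labor and proves uniqueness. Section \ref{sec:episodes} develops a method for building examples, which Section \ref{sec:mult} applies. Section \ref{sec:conclusion} concludes. Proofs are collected in Appendix \ref{app}.

\section{Model}\label{sec:model}

Time is discrete, and there is a unit mass of ex ante identical agents. A \emph{productivity process} is a finite set of states, an irreducible transition matrix $P$, and a productivity $e_s>0$ for each state $s$. Shocks are independent across agents. I say the process has \emph{full support} if it has at least two states, the $e_s$ are distinct, and every entry of $P$ is positive. An agent solves
\begin{align}
&\max\ E\sum_{t=0}^\infty\beta^t\left[\log c_t-v(h_t)\right]\quad\text{subject to}\label{eq:agent}\\
&c_t+a_{t+1}=Ra_t+we_{s_t}h_t,\qquad a_{t+1}\ge0,\qquad h_t\in[0,\bar h),\nonumber
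\end{align}
where $\beta=1/(1+\rho)\in(0,1)$, $w$ is the wage, and $R=1+r-\delta$ with $\delta\in(0,1]$. As usual, I consider rental rates $0<r<\rho+\delta$, so that $\beta R<1$.

Throughout, $\bar h\in(0,\infty]$, and $v$ is $C^1$ on $[0,\bar h)$ and $C^2$ on $(0,\bar h)$. It satisfies $v'(0)\ge0$, $v''>0$, and $v'(h)\to\infty$ as $h\to\bar h$. For $h\in(0,\bar h)$, define
\[
z(h)=\frac{v'(h)^2}{v''(h)},\qquad \theta(h)=\frac{z(h)}{1+z(h)},\qquad \bar\theta=\sup_h\theta(h).
\]
The Frisch elasticity is $v'(h)/(hv''(h))$. The isoelastic form $v(h)=\chi h^{1+1/\phi}/(1+1/\phi)$ has Frisch elasticity $\phi$ and $z(h)=\phi hv'(h)$, so $\bar\theta=1$. The log-leisure form $v(h)=-\chi\log(1-h)$ has $\bar\theta=\chi/(1+\chi)$.

Under log utility, a change in the wage scales consumption and assets and leaves hours unchanged. I therefore measure everything in wage units and set $w=1$. Optimal hours solve $v'(h)=e/c$, with $h=0$ if $e/c\le v'(0)$. Write $y(c,e)=eh$ for the resulting earnings, or effective labor. This function is continuous and nonincreasing in $c$. When hours are positive,\footnote{So $z$ is the ratio of the marginal propensity to earn (in absolute value) to the marginal propensity to consume. \citet{ABR2023} study this ratio.}
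\begin{equation}\label{eq:static}
\frac{y}{c}=hv'(h),\qquad \frac{\partial y}{\partial c}=-z(h).
\end{equation}
The Euler condition is
\begin{equation}\label{eq:euler}
\frac1{c_t}\ge\beta R\,E_t\frac1{c_{t+1}},\quad\text{with equality if }a_{t+1}>0.
\end{equation}
Let $k=Ra$ denote wealth including interest. The next lemma collects standard facts. \citet{Zhu2020} has related results, but I include a short proof that covers the present assumptions.

\begin{lem}\label{lem:basic}
Suppose $\beta R<1$.
\begin{enumerate}
\item A feasible plan with optimal hours that satisfies \eqref{eq:euler} and has $a_{t+1}/c_t$ bounded is the unique solution of \eqref{eq:agent}. The solution is generated by consumption and saving functions $c(k,s)$ and $g(k,s)$, both nondecreasing in $k$.
\item There is a unique stationary distribution of $(k,s)$. Its mean saving $A(R)$ and mean effective labor $L(R)>0$ are continuous in $(R,e,P)$. They are the limits of $Ea_{t+1}$ and $Ey_t$ when $a_0=0$ and $s_0$ is drawn from the stationary distribution of $P$.
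\item $A(R)/L(R)\le\beta/(1-\beta R)=1/(\rho+\delta-r)$.
\end{enumerate}
\end{lem}

A competitive firm produces $K^\alpha L^{1-\alpha}$ with $\alpha\in(0,1)$. Its first-order conditions determine $w$ from $r$ and require $K/(wL)$ to equal
\[
D(R)=\frac{\alpha}{(1-\alpha)r}.
\]
A \emph{steady state} is thus a zero of the excess supply of capital,
\[
Z(R)=A(R)-D(R)L(R).
\]

\begin{lem}\label{lem:boundary}
For every process, $Z<0$ when $r<\alpha(\rho+\delta)$. For a full-support process, $Z>0$ when $R$ is close enough to $1/\beta$.
\end{lem}

Hence a full-support economy always has a steady state. If $Z(R_1)>0>Z(R_2)$ for some $R_1<R_2$, it has at least three.

\section{Upper Bounds on Labor Supply and Uniqueness}\label{sec:UB}

Since $D$ is decreasing, two steady states require $A/L$ to fall as $R$ rises. The following proposition shows that $A$ cannot fall, and it limits the rise in $L$ in two ways.

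\begin{prop}\label{prop:bounds}
Let $R_1<R_2<1/\beta$, and write $A_j=A(R_j)$ and $L_j=L(R_j)$.
\begin{enumerate}
\item $A_2\ge A_1$ and $L_2-L_1\le\bar\theta(A_2-A_1)$.
\item If the Frisch elasticity never exceeds $\phi$, then
\[
L_2\le(R_2/R_1)^M L_1,\qquad\text{where } M=\frac{\phi(1+\phi)}{\rho}.
\]
\end{enumerate}
\end{prop}

The inequality $A_2\ge A_1$ extends the monotonicity result of \citet{Light2020} to elastic labor. The rest of (i) says that an agent works more only if she also saves more. Part (ii) bounds the interest elasticity of hours, whatever the productivity process. Each bound yields a uniqueness condition.

\begin{thm}\label{thm:unique}
Suppose that either
\begin{enumerate}[(a)]
\item $\bar\theta\le(1-\alpha)(\rho+\delta)$, or
\item the Frisch elasticity never exceeds $\phi$, and for all $r\in[\alpha(\rho+\delta),\rho+\delta]$,
\begin{equation}\label{eq:frisch}
\frac{\phi(1+\phi)}{\rho}\,r\left(1-\frac{1-\alpha}{\alpha}\,r\right)<1+r-\delta .
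\end{equation}
\end{enumerate}
Then every productivity process has at most one steady state, and every full-support process has exactly one.
\end{thm}

Condition \eqref{eq:frisch} can be checked by hand. Take the annual parameters of \citet{Aiyagari1994},
\begin{equation}\label{eq:calib}
\alpha=0.36,\qquad\beta=0.96,\qquad\delta=0.08,
\end{equation}
and $\phi=1/3$. The right side of \eqref{eq:frisch} minus the left side is $0.92-\frac{29}{3}r+\frac{512}{27}r^2$. This is decreasing for $r\le0.25$ and exceeds $0.02$ at $r=\rho+\delta\approx0.1217$, so (b) holds.

\section{Episodes}\label{sec:episodes}

To build examples, I choose the allocation first and then recover the productivities that make it optimal. The building block is a finite stretch of life that begins and ends without assets.

Fix $v$, $\beta$, and $R<1/\beta$. Take a finite collection of finite rooted trees. The agent enters at a randomly drawn root and moves from node $i$ to its child $j$ with probability $P_{ij}>0$ until she reaches a leaf. Let $\pi_i>0$ be the probability that she visits $i$. Let $i^-$ be the parent of $i$, with $a_{i^-}=0$ at a root. An \emph{episode} assigns to each node consumption $c_i>0$, earnings $y_i\ge0$, and saving $a_i$ such that
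\begin{align}
&c_i+a_i=Ra_{i^-}+y_i&&\text{at every node},\label{eq:ep1}\\
&a_i>0\ \text{ and }\ \frac1{c_i}=\beta R\sum_j\frac{P_{ij}}{c_j}&&\text{at every non-leaf},\label{eq:ep2}
\end{align}
and $a_i=0$ at every leaf. If $y_i>0$, let $h_i$ solve $h_iv'(h_i)=y_i/c_i$, and set $e_i=c_iv'(h_i)$ and $z_i=z(h_i)$. Then $y_i=y(c_i,e_i)$. If $y_i=0$, call the node \emph{idle} and set $e_i=z_i=0$. Idle nodes will later receive a small positive productivity.

Now hold the probabilities and productivities fixed and vary $R$. Let a dot denote the derivative with respect to $\log R$, and put $x_i=-\dot c_i/c_i$. Differentiating \eqref{eq:ep1}--\eqref{eq:ep2} gives
\begin{equation}\label{eq:lin}
\begin{gathered}
\dot y_i=z_ic_ix_i,\qquad
\dot a_i=R(\dot a_{i^-}+a_{i^-})+(1+z_i)c_ix_i,\\
x_i=\sum_jq_{ij}(1+x_j)\ \text{ at non-leaves},\qquad \dot a_i=0\ \text{ at leaves},
\end{gathered}
\end{equation}
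where the weights $q_{ij}=\beta RP_{ij}c_i/c_j$ sum to one over $j$. The appendix shows that this linear system has a unique solution. With $D=D(R)$, define
\[
\hat A=\sum_i\pi_ia_i,\quad
\hat L=\sum_i\pi_iy_i,\quad
\hat C=\sum_{i\text{ leaf}}\pi_ic_i,\quad
\Delta=\sum_i\pi_i\left(D\dot y_i-\dot a_i\right).
\]

\begin{prop}\label{prop:episode}
Suppose an episode at $R$ satisfies
\begin{equation}\label{eq:level}
\hat A>D\left(\hat L+\frac{\beta R}{1-\beta R}\,\hat C\right)
\end{equation}
and
\begin{equation}\label{eq:slope}
\Delta>\frac Rr\,\hat A.
\end{equation}
Then for every $\iota>0$ there is a nonempty open set of full-support processes, on some finite state space, with steady states $R'<R''<R'''$ such that $|R''-R|<\iota$.
\end{prop}

The proof lets agents repeat the episode forever. Between repetitions they live hand to mouth on a gradually declining income. The term in $\hat C$ is the least labor that such a decline must add, so \eqref{eq:level} leaves room to make $R$ a steady state. Condition \eqref{eq:slope} then makes $Z$ cross zero from above.

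\section{Multiplicity}\label{sec:mult}

The first result fixes the disutility of labor and lets the discount factor vary.

\begin{thm}\label{thm:v}
Fix $v$, $\alpha$, and $\delta$. If $\bar\theta\le(1-\alpha)\delta$, there is at most one steady state for every $\beta$ and every productivity process. If $\bar\theta>(1-\alpha)\delta$, then for every $\beta$ close enough to one there is a nonempty open set of full-support processes with at least three steady states.
\end{thm}

Because $(1-\alpha)\delta<1$, no Cobb--Douglas technology and no positive constant Frisch elasticity guarantees uniqueness. With log leisure, uniqueness is guaranteed exactly when $\chi/(1+\chi)\le(1-\alpha)\delta$.

The episode behind the theorem has two disasters. The first is a long jobless spell, which makes agents hold capital close to the bound in Lemma \ref{lem:basic}(iii). The second is the rare spell with a distant job described in the introduction. If that job is $T$ periods away, the worker's hours respond to $\log R$ at a rate of order $T$. A probability of order $1/T$ is enough to produce this response, so the few agents who actually suffer the second disaster barely affect aggregates.

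The second result fixes the discount factor and lets the disutility vary.

\begin{thm}\label{thm:beta}
Fix $\alpha$, $\beta$, and $\delta$. If $(1-\alpha)(\rho+\delta)\ge1$, there is at most one steady state for every $v$ and every productivity process. Otherwise the interval
\[
\alpha(\rho+\delta)<r<\min\left\{\rho+\delta,\frac{\alpha}{1-\alpha}\right\}
\]
is nonempty. For every $r$ in it, some $v$ and some nonempty open set of full-support processes have three steady states, of which the second has a rental rate as close to $r$ as desired.
\end{thm}

Under \eqref{eq:calib} the interval contains $r=0.11$. The economy can thus have one steady state with a net return near $3\%$ and another with a higher return.

Theorem \ref{thm:v} uses very patient agents, and Theorem \ref{thm:beta} uses a specially chosen $v$. The last result needs neither. It applies when the disutility is close to linear, as in \citet{Hansen1985}.

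\begin{prop}\label{prop:calib}
Let $(\alpha,\beta,\delta)$ be given by \eqref{eq:calib}, and let $v$ be isoelastic with Frisch elasticity $\phi$. If $\phi\le1/3$, every productivity process has at most one steady state. For every sufficiently large $\phi$, a nonempty open set of full-support processes has at least three.
\end{prop}

\section{Conclusion}\label{sec:conclusion}

Log utility does not guarantee a unique steady state once agents choose their hours. For a given disutility of labor, the guarantee holds exactly when $\bar\theta\le(1-\alpha)\delta$. The processes in my examples have many states and extreme productivity differences, and they are not meant as calibrations. They show that any more permissive uniqueness theorem must restrict either the discount factor or the productivity process. Theorem \ref{thm:unique}(b) takes the first route and covers small Frisch elasticities at standard parameters. I have not determined the exact Frisch threshold at those parameters. In particular, the results here do not say whether a unit elasticity is safe for every process.

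\appendix

\section{Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:basic}}

\emph{Step 1:} The Coleman iterates

Let $c^0(k,s)$ solve $c=k+y(c,e_s)$. Given a positive continuous $f(k,s)$ that is nondecreasing in $k$, define
\[
\Gamma_f(a,s)=\left(\beta R\sum_{s'}\frac{P(s,s')}{f(Ra,s')}\right)^{-1}.
\]
Let $\mathcal Kf(k,s)$ be the $c>0$ that solves
\begin{equation}\label{eq:K}
a'=k+y(c,e_s)-c\ge0,\qquad c\le\Gamma_f(a',s),\ \text{ with equality if }a'>0.
\end{equation}
The solution exists and is unique, because $a'$ is continuous and strictly decreasing in $c$ and vanishes at $c^0$, while $\Gamma_f$ is positive and nondecreasing.

If raising $k$ or $f$ lowered $c$, then $a'$ would rise, and $c=\Gamma_f(a',s)$ could not have fallen. If raising $k$ lowered $a'$, then $c$ could not have risen by \eqref{eq:K}, so $a'$ would be higher. Thus $\mathcal K$ is monotone, and $c$ and $a'$ are nondecreasing in $k$. It follows that $c$ is $1$-Lipschitz in $k$. The iterates $c^{n+1}=\mathcal Kc^n$ decrease in $n$.

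Every iterate satisfies $a'\le c/\rho$. This is trivial for $c^0$. If it holds for $f$, then $k\le f+a'\le f/(1-\beta)$. So under $\mathcal Kf$, whenever $a'>0$,
\[
\frac{a'}c=\beta\sum_{s'}P(s,s')\frac{Ra'}{f(Ra',s')}\le\frac\beta{1-\beta}=\frac1\rho.
\]
Equivalently,
\begin{equation}\label{eq:save}
a'\le\beta(k+y).
\end{equation}
In particular $hv'(h)=y/c\le1/(1-\beta)$, so hours are at most some $h_\beta<\bar h$. Hence
\[
y\le\bar y\equiv h_\beta\max_se_s,\qquad c\ge\underline c\equiv\min_se_s/v'(h_\beta)>0.
\]
The iterates therefore converge locally uniformly to a fixed point $c$ of $\mathcal K$ with the same properties.

\bigskip
\emph{Step 2:} Optimality

Take a plan as in (i) and any other feasible plan, marked with tildes. By concavity and optimality of hours, the date-$t$ utility gain from switching is at most
\[
\frac{R(\tilde a_t-a_t)-(\tilde a_{t+1}-a_{t+1})}{c_t}.
\]
Sum these bounds and use \eqref{eq:euler}. The expected discounted gain through date $T$ is at most $\beta^TE[a_{T+1}/c_T]$, which tends to zero. The plan is therefore optimal, and strict concavity makes it unique. The fixed point of Step 1 generates such a plan.

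Along a convergent sequence of parameters $(R,e,P)$, the $1$-Lipschitz policies have locally uniform limit points. Each limit point satisfies the same conditions and so equals the optimal policy. Thus the policy is jointly continuous.

\bigskip
\emph{Step 3:} The stationary distribution

By \eqref{eq:save}, $k_{t+1}\le\beta R(k_t+\bar y)$. So $[0,\bar k]$ is invariant for $\bar k=\beta R\bar y/(1-\beta R)$, and it supports every stationary distribution. One exists by compactness and continuity.

If an agent starting from $(\bar k,s)$ saved a positive amount along every history for $N$ periods, \eqref{eq:euler} would give $1/c(\bar k,s)\le(\beta R)^N/\underline c$. This is false for large $N$. Hence, with a probability bounded away from zero, she saves nothing at some date within $N$ periods. By monotonicity, so does every agent who has the same shocks and starts in $[0,\bar k]$. Any two such paths therefore merge almost surely. This gives uniqueness and the limits in (ii).

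Weak limits of stationary distributions along convergent parameters are stationary, which gives continuity. Integrating \eqref{eq:save} gives $A\le\beta(RA+L)$, which is (iii). If $L=0$, then $A=0$ and aggregate consumption is zero, contrary to $c\ge\underline c$. $\blacksquare$

\subsection{Proof of Lemma \ref{lem:boundary}}

The first claim follows from Lemma \ref{lem:basic}(iii), since $1/(\rho+\delta-r)<D$ exactly when $r<\alpha(\rho+\delta)$.

The second uses a martingale argument in the spirit of \citet{CW2000} and \citet{Marcet2007}. Suppose $Z\le0$ along a sequence $R\uparrow1/\beta$. Then $A\le DL\le D\bar y$ is bounded. Also $\underline c\le L+(R-1)A\le(1+\rho D)L$, so $L$ is bounded away from zero.

Let $m_t=1/c_t\le1/\underline c$. In the stationary distribution, $m_t-\beta RE_tm_{t+1}$ is nonnegative and has mean $(1-\beta R)Em_t$. Therefore
\[
E(m_{t+1}-m_t)^2=2E\left[m_t(m_t-E_tm_{t+1})\right]\le2(1-\beta R)/\underline c^2\longrightarrow0.
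\]
The stationary processes $(k_t,c_t,s_t)$ are tight, because $A$ is bounded and $\underline c\le c_t\le k_t+\bar y$. Take a weak limit point. It is stationary, and it satisfies
\[
c_t=c_0,\qquad\beta k_{t+1}=k_t+y(c_0,e_{s_t})-c_0,\qquad Ey(c_0,e_{s_0})>0.
\]
Given $(k_0,c_0,s_0)$, the states still evolve according to $P$. Since $\beta^tk_t\to0$ in probability,
\[
k_0=\sum_{t\ge0}\beta^t\left[c_0-y(c_0,e_{s_t})\right]\quad\text{almost surely}.
\]
On the event $y(c_0,e_{s_0})>0$, earnings $y(c_0,e_s)$ are not constant in $s$. Long runs of the best state and of the worst state both have positive probability. The right side is therefore random given $(k_0,c_0,s_0)$, while the left side is not. This is a contradiction. $\blacksquare$

\subsection{Proof of Proposition \ref{prop:bounds}}

Let $\lambda=R_2/R_1$. Write $f_1$ and $f_2$ for Coleman iterates of the same order at $R_1$ and $R_2$, and $\Gamma_1$ and $\Gamma_2$ for the associated maps. I suppress the current state $s$.

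\bigskip
\emph{Step 1:} Part (i)

I claim that $f_2(\mu k)\le\mu f_1(k)$ for all $k\ge0$ and $\mu\ge1$. Let $c_1$ be consumption at $k$ in the first economy and $c_2$ consumption at $\mu k$ in the second. If $c_2>\mu c_1$, then $y_2\le y_1\le\mu y_1$, and so $a_2'<\mu a_1'$. For the iterate $c^0$ this is impossible, since saving is zero.

Suppose the claim holds for one iterate. Applying it with the factor $\mu\lambda$ gives $\Gamma_2(\mu a)\le\mu\Gamma_1(a)$. At the next iterate, $c_2>\mu c_1$ would imply $a_1'>0$ and
\[
c_2\le\Gamma_2(a_2')\le\Gamma_2(\mu a_1')\le\mu\Gamma_1(a_1')=\mu c_1,
\]
a contradiction. This proves the claim.

Taking $\mu=1$ and passing to the limit, consumption at a given $k$ is weakly lower at $R_2$, and saving is weakly higher. Now follow two agents with zero initial assets and the same shocks, one in each economy. By induction, $k_2\ge k_1$ and $a_2'\ge a_1'$ at every date. Their budgets give
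\[
a_2'-a_1'\ge(y_2-y_1)+(c_1-c_2).
\]
If $y_2>y_1$, then $c_2<c_1$, and \eqref{eq:static} implies $y_2-y_1\le\bar\theta\,[(y_2-y_1)+(c_1-c_2)]$. So in all cases $y_2-y_1\le\bar\theta(a_2'-a_1')$. Take expectations and apply Lemma \ref{lem:basic}(ii).

\bigskip
\emph{Step 2:} A lower bound on the slope of consumption

Assume the Frisch elasticity never exceeds $\phi$. Then $(\log v')'\ge1/(\phi h)$, so $v'(0)=0$ and hours are always positive. By \eqref{eq:static}, $-c\,\partial y/\partial c\le\phi y$. Put $\sigma=(1+\phi)/(1-\beta)$ and $b=\beta\sigma=(1+\phi)/\rho$.

I claim that every iterate $f$ has $f'>0$ and
\begin{equation}\label{eq:tol}
f(k)/f'(k)\le\sigma f(k)-\phi k\quad\text{for almost every }k.
\end{equation}
Suppose this holds for $f$, and let $\Gamma=\Gamma_f$. The weights $q_{s'}=\beta RP(s,s')\Gamma(a)/f(Ra,s')$ sum to one and satisfy $\sum q_{s'}f(Ra,s')=\beta R\Gamma(a)$. By Jensen's inequality, almost everywhere,
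\[
\frac{\Gamma'}\Gamma=R\sum_{s'}q_{s'}\frac{f'}{f}\ge\frac{R}{\sum_{s'}q_{s'}f/f'}\ge\frac1{b\Gamma-\phi a}.
\]
In particular, $\Gamma'\ge1/b$.

The inverse of $\mathcal Kf$ is $k(c)=c-y(c)+a(c)$, where $a(c)=\Gamma^{-1}(c)$ for $c\ge\Gamma(0)$ and $a(c)=0$ otherwise. The maps $\Gamma$ and $k(\cdot)$ and their inverses are locally Lipschitz, so null sets can be ignored. Using $y-a=c-k$,
\[
c\,\frac{dk}{dc}\le c+\phi y+bc-\phi a=(1+\phi+b)c-\phi k=\sigma c-\phi k.
\]
This is \eqref{eq:tol} for $\mathcal Kf$. The same computation with $a\equiv0$ proves it for $c^0$.

\bigskip
\emph{Step 3:} Part (ii)

First suppose $\psi\equiv1-b(\lambda-1)>0$. I claim that $f_2\ge\psi f_1$ for every iterate. This is clear for $c^0$. If it holds for one iterate, then $\Gamma_2(a)\ge(\psi/\lambda)\Gamma_1(a)$. Suppose that at the next iterate $c_2<\psi c_1$ at some common $k$. Then $a_2'>a_1'+(1-\psi)c_1>0$. By Step 2,
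\[
c_2=\Gamma_2(a_2')\ge\frac\psi\lambda\left(\Gamma_1(a_1')+\frac{(1-\psi)c_1}{b}\right)\ge\frac\psi\lambda\,\lambda c_1=\psi c_1,
\]
a contradiction.

For general $\lambda$, divide $[R_1,R_2]$ into $n$ steps of equal ratio and let $n\to\infty$. The limiting policies satisfy $c_2(k)\ge\lambda^{-b}c_1(k)$. The two agents of Step 1 have $k_2\ge k_1$, so their consumption obeys the same inequality. Hence $y_2\le\lambda^{b\phi}y_1$ at every date. Since $b\phi=M$, taking expectations and limits finishes the proof. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:unique}}

Suppose $R_1<R_2$ are steady states, and let $D_j=D(R_j)$. By Proposition \ref{prop:bounds}(i),
\[
0\le A_2-A_1=D_2L_2-D_1L_1<D_1(L_2-L_1)\le\bar\theta D_1(A_2-A_1).
\]
Hence $\bar\theta D_1>1$. By Lemma \ref{lem:boundary}, both rental rates are at least $\alpha(\rho+\delta)$, so $D_1\le1/[(1-\alpha)(\rho+\delta)]$. This contradicts (a).

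For (b), note that $D_1>1$ because $\bar\theta\le1$. From $A_2-A_1\ge L_2-L_1$ we get $(D_2-1)L_2\ge(D_1-1)L_1>0$. Proposition \ref{prop:bounds}(ii) then gives
\[
R_2^M(D_2-1)\ge R_1^M(D_1-1).
\]
But the derivative of $R^M(D(R)-1)$ has the sign of $Mr(1-1/D)-R$, which is negative by \eqref{eq:frisch}. This is again a contradiction. Existence under full support follows from Lemma \ref{lem:boundary} and continuity. $\blacksquare$

\subsection{Proof of Proposition \ref{prop:episode}}

\emph{Step 1:} The episode at nearby returns

With $y_i=y(c_i,e_i)$, and $y_i=0$ at idle nodes, \eqref{eq:ep1}--\eqref{eq:ep2} form a $C^1$ system near the given allocation. The unknowns are the $c_i$ and the non-leaf $a_i$. Its Jacobian is nonsingular. To see this, consider the homogeneous version of \eqref{eq:lin}:
\[
\dot a_i=R\dot a_{i^-}+(1+z_i)c_ix_i,\qquad x_i=\sum_jq_{ij}x_j,\qquad\dot a_i=0\text{ at leaves}.
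\]
Backward induction from the leaves shows that each $x_i$ is a negative multiple of $\dot a_{i^-}$. Since $\dot a_{i^-}=0$ at the roots, all unknowns vanish. By the implicit function theorem, the episode continues smoothly to nearby returns $\tilde R$, and its derivative is the unique solution of \eqref{eq:lin}.

\bigskip
\emph{Step 2:} Closing the chain

Let $\Lambda=\hat A/D-\hat L$. By \eqref{eq:level}, there is $\kappa\in(\beta R,1)$ with $\kappa\hat C/(1-\kappa)<\Lambda$. For $J\ge1$, put
\[
\mu=\frac{\Lambda}{\hat C\sum_{j=1}^J\kappa^j}.
\]
Then $\mu>1$, and $\mu$ is bounded in $J$. After each leaf $i$, append a deterministic string of $J$ new states, after which the agent enters a root again. Give the $j$th state in the string productivity $\mu\kappa^jc_i/h^*$, where $h^*v'(h^*)=1$. An agent there who has no wealth and does not save earns and consumes $\mu\kappa^jc_i$. Expected earnings in the strings total $\Lambda$. The resulting chain is irreducible.

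Choose $J$ so large that consumption at the end of every string is below consumption at every root. Then \eqref{eq:euler} holds strictly, with zero saving, at every leaf and every new state. These strict inequalities persist for $\tilde R$ near $R$.

\bigskip
\emph{Step 3:} Sign changes

Define
\[
\hat Z(\tilde R)=\hat A(\tilde R)-D(\tilde R)\left[\hat L(\tilde R)+\Lambda\right].
\]
Then $\hat Z(R)=0$. The derivative of $\hat Z$ with respect to $\log\tilde R$ at $R$ is $-\Delta+(R/r)\hat A$, which is negative by \eqref{eq:slope}. Fix $R_1<R<R_2$ within $\iota$ of $R$, close enough for Steps 1 and 2 to apply, with $\hat Z(R_1)>0>\hat Z(R_2)$.

Now give each idle node productivity $\varepsilon>0$. As $\varepsilon\to0$, the added earnings $y(c,\varepsilon)$ tend to zero uniformly on compact subsets of $c>0$. By Brouwer's theorem, a zero with a nonsingular Jacobian survives a uniformly small continuous perturbation. So for small $\varepsilon$ the episode equations have nearby solutions at $R_1$ and $R_2$, and all strict inequalities are preserved.

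By Lemma \ref{lem:basic}(i), repeating this plan forever is optimal. The stationary distribution gives each state a mass proportional to its probability of being visited in one cycle. Hence $Z$ equals the perturbed $\hat Z$ divided by the expected cycle length, and $Z(R_1)>0>Z(R_2)$.

By Lemma \ref{lem:basic}(ii), these two inequalities hold for all processes close to this one. They include a nonempty open set of full-support processes. For each of those, Lemma \ref{lem:boundary} and continuity give one steady state below $R_1$, one in $(R_1,R_2)$, and one above $R_2$. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:v}}\label{app:v}

The first statement follows from Theorem \ref{thm:unique}(a). For the second, I construct an episode that satisfies \eqref{eq:level} and \eqref{eq:slope}.

\bigskip
\emph{Step 1:} Spells

A \emph{spell} is a deterministic path of nodes $t=1,\dots,N$ that is entered with saving $a>0$. It is idle except possibly for one job at date $T\le N$, which pays $R^TH$. Put
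\[
U=a+H,\qquad B=\sum_{t=1}^N\beta^t,\qquad\omega_t=\frac1B\sum_{j=t+1}^N\beta^j.
\]
The solution of \eqref{eq:ep1}--\eqref{eq:ep2} along the spell is
\begin{equation}\label{eq:spell}
c_t=\frac{U(\beta R)^t}{B},\qquad a_t=R^t\left(\omega_tU-H\mathbf 1_{t<T}\right).
\end{equation}
Saving is positive before date $N$ if $H<\omega_{T-1}U$. In the parent's Euler equation, the spell contributes $\beta R/c_1=B/U$.

Let $\xi=1+x_1$, so that $x_t=\xi-t$, and let $V=R^{-T}z_Tc_T\ge0$. Then $\dot U=-\xi U$ and $\dot H=V(\xi-T)-TH$. Since $\dot a=\dot U-\dot H$,
\begin{equation}\label{eq:xi}
\xi=\frac{T(H+V)-\dot a}{U+V}.
\end{equation}
Moreover,
\begin{equation}\label{eq:spelldot}
\dot a_t=ta_t+R^t\left(\omega_t\dot U-\dot H\mathbf 1_{t<T}\right),\qquad\dot y_T=R^T(TH+\dot H).
\end{equation}
A \emph{jobless} spell has $H=V=0$ and $\xi=-\dot a/a$. An idle leaf is a jobless spell of length one.

\bigskip
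\emph{Step 2:} The episode

Choose $h_0$ with $\theta_0=\theta(h_0)>(1-\alpha)\delta$. Let $z_0=z(h_0)$ and $\ell=h_0v'(h_0)$. As $r\downarrow\alpha\delta$, $D$ tends to $1/[(1-\alpha)\delta]$. So we can fix $r\in(\alpha\delta,\delta)$ such that
\[
R<1,\qquad\theta_0D>1,\qquad D<\frac1{1-R}.
\]
Fix also a small $\zeta\in(0,1)$, to be chosen in Step 3. All limits and $O(\cdot)$ terms below refer to $\beta\to1$. Let $T=\lceil1/(1-\beta)\rceil$ and $N=2T$. Then
\[
B/T\to1-\exp(-2),\qquad\omega_{T-1}\to\frac1{1+\exp(1)}>\frac14.
\]

The episode is a single tree with two branching nodes.
\begin{itemize}
\item The root $W$ saves $a_W=1$ and earns $1+c_W$. With probability $1-\zeta$ it is followed by a jobless spell of length $N$, and with probability $\zeta$ by node $G$.
\item Node $G$ has $c_G=R/3$, $y_G=\ell c_G$, and $a_G=(2+\ell)c_G$, so its hours are $h_0$. With probability $1-p$ it is followed by an idle leaf. With probability $p$ it is followed by a spell of length $N$ with a job at date $T$, where $U=4a_G/3$ and $H=U/4$.
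\end{itemize}
The Euler equations at $W$ and $G$ hold if
\[
\frac1{c_W}=(1-\zeta)B+3\beta\zeta,\qquad p=\frac{2+\ell-\beta}{3B/4-\beta}.
\]
Both $c_W$ and $p$ are $O(1/T)$, so this is an episode for $\beta$ close to one. The Euler weight that $W$ puts on $G$ is $q_W=3\beta\zeta c_W=O(1/T)$. The weight that $G$ puts on the spell with a job is
\[
q=1-\frac{\beta(1-p)}{2+\ell}>\frac12.
\]

\bigskip
\emph{Step 3:} Condition \eqref{eq:level}

We have $R<1$, $p\to0$, and $\omega_t\to1$ for each fixed $t$. So \eqref{eq:spell} and dominated convergence give
\[
\hat A\to1+(1-\zeta)\frac R{1-R}+\zeta a_G,\qquad\hat L\to1+\zeta y_G,\qquad\hat C\to\zeta Ra_G.
\]
At $\zeta=0$, the limit of \eqref{eq:level} reads $1/(1-R)>D$, which is true. Fix $\zeta>0$ small enough that the limiting inequality still holds. Then \eqref{eq:level} holds for all $\beta$ close to one.

\bigskip
\emph{Step 4:} Condition \eqref{eq:slope}

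By \eqref{eq:lin} and \eqref{eq:xi},
\[
x_G=X-\eta\,\frac{\dot a_G}{a_G},\qquad\dot a_G=R(1+\dot a_W)+(1+z_0)c_Gx_G,
\]
where
\[
X=qT\,\frac{H+V}{U+V}\in\left[\frac T8,T\right],\qquad\eta=1-q+\frac{qa_G}{U+V}\in(0,1].
\]
At the root,
\[
x_W+(1-q_W)\dot a_W=q_W(1+x_G),\qquad\dot a_W=(1+z_W)c_Wx_W.
\]
Since $x_W$ and $\dot a_W$ have the same sign, $\dot a_W=O((1+|x_G|)/T)$. Eliminating $\dot a_G$ gives
\[
\left(1+\frac{\eta(1+z_0)}{2+\ell}\right)x_G=X+O\!\left(1+\frac{|x_G|}T\right).
\]
Hence $x_G$ and $\dot a_G$ are positive and of exact order $T$, while $\dot a_W=O(1)$. Also $\dot y_G=\theta_0\dot a_G+O(1)$.

Every other node contributes little to $\Delta$. At the root, $|\dot y_W|\le|\dot a_W|=O(1)$. The idle leaf contributes nothing. In the jobless spell $\dot U=\dot a_W$, so $\sum_t|\dot a_t|=O(1)$ by \eqref{eq:spelldot} and $R<1$. In the spell with a job, \eqref{eq:xi} gives $\xi=O(T)$. Thus $\dot U$ and $\dot H=\dot U-\dot a_G$ are $O(T)$, and so is $\sum_t|\dot a_t|+|\dot y_T|$. That spell has probability $\zeta p=O(1/T)$. Altogether,
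\[
\Delta=\zeta(\theta_0D-1)\dot a_G+O(1)\longrightarrow\infty.
\]
Since $\hat A$ is bounded, \eqref{eq:slope} holds for all $\beta$ close to one. Proposition \ref{prop:episode} completes the proof. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:beta}}\label{app:beta}

The first statement follows from Theorem \ref{thm:unique}(a) and $\bar\theta\le1$. For the second, fix $r$ in the stated interval, so that $1<D<\beta/(1-\beta R)$.

\bigskip
\emph{Step 1:} It suffices to find episodes with $\Delta\to\infty$ and with $\hat A$, $\hat L$, $\hat C$ bounded

This step uses only $D<\beta/(1-\beta R)$, and it allows $v$ to vary along the sequence of episodes. Consider a root that saves $1$ and is followed for sure by a jobless spell of length $N$. The root consumes $1/B$. As $N\to\infty$, \eqref{eq:spell} and $\omega_t\le\beta^t$ give
\[
\hat A\to\frac1{1-\beta R},\qquad\hat L\to\frac1\beta,\qquad\hat C\to0.
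\]
Fix $N$ such that this tree satisfies \eqref{eq:level}. At its root, $x=-\dot a$ and $\dot a=(1+z)cx$, so $\dot a=\dot y=0$. The tree therefore has $\Delta=-\sum_tta_t$. None of its four totals depends on $v$.

Now let the agent enter this tree with probability $1-\zeta$ and an episode from the sequence with probability $\zeta$. The four totals are linear in these probabilities. A single small $\zeta>0$ makes \eqref{eq:level} hold along the entire sequence, and \eqref{eq:slope} holds far enough along it. Proposition \ref{prop:episode} then applies.

\bigskip
\emph{Step 2:} The episodes

Take $T\ge2$ and $p\in(0,1/2)$. The root, node $0$, has $c_0=1$, $a_0=\beta p$, and $y_0=1+\beta p$. With probability $1-p$ it is followed by a leaf $F$ with
\[
c_F=2\beta R(1-p),\qquad y_F=\beta R(2-3p).
\]
With probability $p$ it is followed by a path $t=1,\dots,T$ with $c_t=2p(\beta R)^t$ and
\[
a_t=\frac\beta2c_t,\quad y_t=\frac{1+\beta}2c_t\quad(t<T),\qquad a_T=0,\quad y_T=\frac12c_T.
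\]
Equations \eqref{eq:ep1}--\eqref{eq:ep2} hold, and both Euler weights at the root equal $1/2$.

The ratio $\ell=y/c$ exceeds $1$ at the root, equals $1/2$ at node $T$, and lies strictly between $1/2$ and $1$ at all other nodes. It takes at most four values. On $[0,\infty)$, choose $v'$ smooth and increasing from $0$ to $\infty$, with $v''>0$ and $v'(\sqrt\ell)=\sqrt\ell$ at each of these values. Hours at a node with ratio $\ell$ are then $\sqrt\ell$. The positive numbers $v''(\sqrt\ell)$ can be prescribed freely. So for any $\nu>0$ we can arrange $z_0=z_T=1/\nu$ and $z_i=\nu$ at all other nodes.

\bigskip
\emph{Step 3:} The derivatives

At nodes $0$ and $T$, use $(1+z_i)c_ix_i$ as the unknown in place of $x_i$. The coefficients of \eqref{eq:lin} then converge as $\nu\to0$. The limiting system has $x_0=x_T=0$, and it has a unique solution, as follows. The Euler equations give $x_t=T-t$ along the path and $x_F=-(T+1)$. The budget at $F$ gives
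\[
\dot y_0=\dot a_0=2\beta(1-p)(T+1)-\beta p,\qquad\dot y_F=0.
\]
The budgets along the path determine the remaining $\dot a_t$ and $\dot y_T$, and $\dot y_t=0$ for $0<t<T$. The solution of \eqref{eq:lin} therefore converges to this one.

For fixed $T$, the derivatives along the path stay bounded as $p\to0$, and they enter $\Delta$ with weight $p$. Letting first $\nu\to0$ and then $p\to0$ yields
\[
\Delta\to2\beta(D-1)(T+1),\qquad\hat A\to0,\qquad\hat L\to1+2\beta R,\qquad\hat C\to2\beta R.
\]
Since $D>1$ and $T$ is arbitrary, Step 1 applies. $\blacksquare$

\subsection{Proof of Proposition \ref{prop:calib}}

The first claim was checked after Theorem \ref{thm:unique}. For the second, take $r=0.06$. Then $R=0.98$ and $D=9.375<\beta/(1-\beta R)$. By Step 1 of Appendix \ref{app:beta}, it suffices to find episodes that have bounded $\hat A$, $\hat L$, $\hat C$ and that make $\Delta$ arbitrarily large for all large $\phi$.

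Let $p=0.1$. The root, node $0$, saves $1$. With probability $1-p$ it is followed by an idle leaf. With probability $p$ it is followed by a spell of length $T$ (Appendix \ref{app:v}, Step 1) whose job comes at the last date and pays $c_T/2$. Thus $H=U\beta^T/(2B)<\omega_{T-1}U$ and $U=1+H\le2$. Consumption at the root is given by $1/c_0=(1-p)\beta+pB/U$. The allocation does not depend on $\phi$. Because $R<1$, the totals $\hat A$, $\hat L$, $\hat C$ are bounded in $T$.

At the two working nodes, $z_i=\phi y_i/c_i$. As $\phi\to\infty$, the solution of \eqref{eq:lin} converges to the one with $x_0=x_T=0$, by the change of unknowns in Step 3 of Appendix \ref{app:beta}. In that limit $\xi=T$, and the Euler equation at the root gives
\[
\dot y_0=\dot a_0=\frac{pBT}{(1-p)\beta U}.
\]
Also $\dot U=-TU$ and $\dot H=-TU-\dot a_0$. By \eqref{eq:spelldot},
\[
\dot a_t=ta_t+R^t\left[(1-\omega_t)TU+\dot a_0\right]\quad(1\le t<T),\qquad\dot y_T=O(TR^T).
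\]
Now let $T\to\infty$. Then $U\to1$, $\omega_t\to\beta^t$, and $\dot a_0/T\to\mu\equiv p/[(1-p)(1-\beta)]=25/9$. By dominated convergence,
\[
\frac\Delta T\to\mu(D-1)-p\left[\frac{(1+\mu)R}{1-R}-\frac{\beta R}{1-\beta R}\right].
\]
The first term exceeds $23$ and the subtracted term is below $17$. So the limiting value of $\Delta$ tends to infinity with $T$. Fixing a large $T$, conditions \eqref{eq:level} and \eqref{eq:slope} hold for the combined episode at every sufficiently large $\phi$. $\blacksquare$

\end{document}
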